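\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\R{\mathbb R}
\def\E{{\mathcal E}(H)}
\def\Eo{{\mathcal E}^\circ(H)}
\def\Aut{\operatorname{Aut}}

\begin{document}
\title{Local isometries of Hilbert geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every local isometry from a connected open subset of a
finite dimensional Hilbert geometry into a Hilbert geometry of the same
dimension extends to a surjective isometry. Neither smoothness nor strict
convexity is assumed. As applications we determine the complete spaces
which are locally isometric to Hilbert geometries, and the local
isometries of the domain of finite dimensional Hilbert space effects.
\end{abstract}
\maketitle

\section{Introduction and statement of the results}

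Hilbert's metric attaches a geometry to every bounded convex domain. It is
most conveniently described on the cone over the domain (see
\cite[Chapter 2]{LN}). Throughout, $V$ and $W$ are real vector spaces of
the same finite dimension $n\geq 2$, and $C\subset V$, $K\subset W$ are
proper cones, that is, closed convex cones which have interior points and
contain no line. We write $v\leq w$ if $w-v\in C$. For $v\in V$ and $x$ in
the interior $C^\circ$ we put
\[
M(v/x)=\min\{t\in\R : v\leq tx\},\qquad
m(v/x)=\max\{t\in\R : tx\leq v\},
\]
and we use the same notation in $W$. The formula
\[
d(x,y)=\log\frac{M(y/x)}{m(y/x)}
\]
defines a metric on the set $\Omega_C$ of the rays $[x]$, $x\in C^\circ$.
This metric space is the Hilbert geometry of $C$.

Every linear bijection $T$ with $T(C)=K$ induces an isometry of $\Omega_C$
onto $\Omega_K$, which is called projective. If $C$ is symmetric, that is,
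if it is the cone of squares of a Euclidean Jordan algebra \cite{FK}, then
the inversion $[x]\mapsto[x^{-1}]$ is an isometry as well. Already for the
triangle it is not projective. The problem of describing all isometries
was raised by de la Harpe \cite{dlH}. It was solved for polytopes by
Lemmens and Walsh \cite{LW}, for planar domains by Matveev and Troyanov
\cite{MT} (see also \cite{Speer}), and in general by Walsh \cite{Walsh}:
every isometry of $\Omega_C$ onto $\Omega_K$ is projective, or else $C$ is
symmetric and the isometry is the inversion followed by a projective map.

These are statements about maps defined on the whole domain. Our subject
is the local problem: how much of a Hilbert geometry is determined by the
distances in one small ball? For normed spaces the corresponding question
is answered by Mankiewicz's theorem \cite{Man}, which says that an
isometry between connected open sets extends to the whole space. Local
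isometries of complete, simply connected, real analytic Riemannian
manifolds extend too \cite[Chapter VI]{KoNo}. Neither result covers Hilbert
geometries, whose Finsler structure is in general not even differentiable.
The methods of \cite{LW} and \cite{Walsh} do not apply either, because they
rest on the action of the isometry on the horofunction boundary.

Some cases are within reach of earlier work. The planar argument of
\cite{MT} follows lines through extreme points and is local in nature.
Hatori \cite{Hatori} has recently obtained local-to-global theorems for
cones of JB-algebras, where the Jordan structure is given in advance. The
strictly convex case is classical, as we now recall.

\begin{remark}
In a strictly convex domain the only geodesics are the line segments, so a
local isometry is projective by the local form of the fundamental theorem
of projective geometry (see \cite{dlH,MT}). The distances on a short
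segment determine both ends of the chord containing it, and every boundary
point is an end of a chord through the given open set. Hence this
projective map carries one domain onto the other. The difficulty of the
problem therefore comes from segments in the boundary. They allow
geodesics to bend, and an isometry may then send lines to curves.
\end{remark}

We know of no earlier solution in general, even for three dimensional
polytopes. Our first theorem gives one in every finite dimension. A map is
called a local isometry if each point of its domain has a neighbourhood on
which the map preserves distances.

\begin{theorem}\label{T:local}
Let $U\subset\Omega_C$ be a nonempty connected open set and let
$f:U\to\Omega_K$ be a local isometry. Then $f$ has a unique extension to
an isometry of $\Omega_C$ onto $\Omega_K$. There is a linear bijection
$T:V\to W$ with $T(C)=K$ such that either
\[
f[x]=[Tx]\qquad([x]\in U),
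\]
or $C$ is symmetric and
\[
f[x]=[Tx^{-1}]\qquad([x]\in U).
\]
\end{theorem}

In particular, the distances in an arbitrarily small ball determine the
convex domain up to projective equivalence. The equality of the dimensions
cannot be dropped. The geometry of a triangle is a normed plane with a
hexagonal unit ball, so an interval can be embedded in it isometrically as
a broken line, and such an embedding has many extensions.

The proof uses a notion found in Moln\'ar's work \cite{Molnar} on
automorphisms of effect algebras. There a map is recovered from the
strength of effects along rank one projections, a quantity introduced by
Busch and Gudder \cite{BG}. Moreover, in the proof of
\cite[Theorem 3]{Molnar} the map is first written as a fraction, and the
denominator is then identified by means of the extreme points. Our argument
resembles these two steps. The behaviour of $f$ along extreme rays shows that $f$ is
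birational. Composing the polynomial formulas for $f$ and $f^{-1}$ produces
a polynomial factor $\Delta$, and the main point (Lemma~\ref{L:strength})
is that the logarithmic derivative of $\Delta$ along an extreme vector is a
fixed multiple of the reciprocal of the strength. Thus either $f$ is
projective, or the reciprocal of the strength is a linear function of the
extreme vector. The second alternative leads to the inversion. No boundary
at infinity is used.

Our second result is the analogue of the Killing--Hopf theorem on space
forms. The local model in it is allowed to vary from point to point.

\begin{theorem}\label{T:forms}
Let $Z$ be a connected complete length space. Suppose that every point of
$Z$ has an open neighbourhood isometric to an open subset of some Hilbert
geometry. Then all these geometries are projectively equivalent to a single
one, $\Omega$, and $Z$ is isometric to $\Omega/\Gamma$, where $\Gamma$ is a
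group of isometries acting freely and properly discontinuously. The
projective elements of $\Gamma$ form a subgroup of index at most two.
\end{theorem}

Foertsch and Karlsson \cite{FoKa} proved that a Hilbert geometry isometric
to a normed space is the geometry of a simplex. Theorem~\ref{T:forms}
localizes this. Indeed, if one nonempty open subset of $\Omega$ is
isometric to an open subset of a normed space $Z$, then $Z$ is finite
dimensional and, by translation, satisfies the hypothesis of the theorem.
Being simply connected, it is isometric to $\Omega$. So $\Omega$ is a
simplex.

Finally we return to effects. Let $H$ be a finite dimensional complex
Hilbert space, let $\E$ be the operator interval $[0,I]$, and let $\Eo$ be
its interior. The Hilbert distance in this convex domain is
$\log\mu(E,F)+\log\mu(F,E)$, where
\[
\mu(E,F)=\min\{t : E\leq tF \text{ and } I-E\leq t(I-F)\}.
\]
The global isometries of the corresponding domain of real matrices were
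studied in \cite{KaNi}.

\begin{theorem}\label{T:effects}
Assume $2\leq\dim H<\infty$. Let $\mathcal U\subset\Eo$ be a nonempty
connected open set and let $f:\mathcal U\to\Eo$ be a local isometry of
Hilbert's metric. Then there is a unitary or antiunitary operator $S$ on
$H$ such that either $f(E)=SES^*$ for all $E\in\mathcal U$, or
$f(E)=S(I-E)S^*$ for all $E\in\mathcal U$.
\end{theorem}

\section{Proofs}

We first fix some notation. Subsets of $\Omega_C$ are identified with cones
in $C^\circ$. The numbers $M(v/x)$ and $m(v/x)$ are the maximum and the
minimum of $\rho(v)/\rho(x)$, where $\rho$ runs over the nonzero elements
of the dual cone $C^*$. It follows that $M(\cdot/x)$ is convex,
$m(\cdot/x)$ is concave, balls are convex, and $\log(\tau/\rho)$ is
$1$-Lipschitz for nonzero $\tau,\rho\in C^*$. With
$\|v\|_x=M(v/x)-m(v/x)$ we have
\begin{equation}\label{E:finsler}
d(x,x+tv+o(t))=t\|v\|_x+o(t)\qquad(t\downarrow0).
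\end{equation}
If $a,b\in\partial C$ and $a+b\in C^\circ$, then the rays $[a+tb]$, $t>0$,
form a chord, on which
\begin{equation}\label{E:chord}
d(a+sb,a+tb)=|\log(s/t)|.
\end{equation}
Any two points lie on a chord. We say that $z$ is between $x$ and $y$ if
$d(x,z)+d(z,y)=d(x,y)$.

A nonzero $e\in C$ is extreme if $0\leq v\leq e$ implies $v\in\R e$. Every
face of $C$, including $C$ itself, is generated by the extreme vectors it
contains. A facet is a face of dimension $n-1$. For $x\in C^\circ$ and
extreme $e$, the strength of $x$ along $e$ is
\[
\lambda(x,e)=\max\{t: te\leq x\}=1/M(e/x).
\]
We put $x_e=x-\lambda(x,e)e$. The chord through $x$ with one end at $e$ has
its other end at $x_e$. The differential of a map $P$ at $x$ is denoted by
$DP(x)$, and $D_vP(x)=DP(x)v$.

Two known theorems will be used at the end of the proof of
Theorem~\ref{T:local}.
\begin{itemize}
\item[(A)] If there is a bijection $\Phi$ of $C^\circ$ such that
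$M(\Phi(x)/\Phi(y))=M(y/x)$ for all $x,y$, then $C$ is symmetric.
Conversely, the inversion of a symmetric cone has this property
(Walsh \cite[Theorem 1.1]{Walsh}; see also \cite{RT}).
\item[(B)] A bijection $\Phi:C^\circ\to K^\circ$ such that
$M(\Phi(x)/\Phi(y))=M(x/y)$ for all $x,y$ is the restriction of a linear
bijection (Noll and Sch\"affer \cite{NS}; see also \cite{RT}).
\end{itemize}

The first three lemmas are elementary. Lemma~\ref{L:between} contains the
known fact that chords ending at extreme points are unique geodesics
\cite{dlH}, and Lemma~\ref{L:rational} is a simple case of the classical
theorem on separately rational functions.

\begin{lemma}\label{L:between}
Let $x\in C^\circ$ and $b\in\partial C$. If $z$ is between $x$ and $x+b$,
then a positive multiple of $z$ has the form $x+c$ with $0\leq c\leq b$.
\end{lemma}

\begin{proof}
Put $y=x+b$, so that $m(y/x)=1$. We have $M(y/x)\leq M(y/z)M(z/x)$ and
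$m(y/x)\geq m(y/z)m(z/x)$, and the hypothesis forces equality in both.
Scale $z$ so that $m(z/x)=1$. Then $m(y/z)=1$, and hence $x\leq z\leq y$.
\end{proof}

\begin{lemma}\label{L:rational}
Let $u$ be a continuous real function on an open box in $\R^n$. Suppose
that in each variable separately $u$ is a quotient of two affine functions,
the denominator having no zero in the box. Then $u$ agrees with a rational
function on a dense open subset of the box.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Let $s$ be the first
variable and let $w$ stand for the others. Choose distinct values
$s_1,s_2,s_3$ and put $u_i(w)=u(s_i,w)$. The induction hypothesis applies
to each $u_i$. The function $u(\cdot,w)$ is either constant, or injective
and preserves cross ratios. So if $u_2=u_3$ identically, then $u=u_2$ and
we are done. In any case
\begin{multline*}
(u-u_1)(u_3-u_2)(s-s_2)(s_3-s_1)\\
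=(u-u_2)(u_3-u_1)(s-s_1)(s_3-s_2).
\end{multline*}
This is a linear equation for $u$ with rational coefficients. At $s=s_1$
the coefficient of $u$ is a nonzero constant times $u_3-u_2$. Hence, unless
$u_2=u_3$ identically, it can be solved for $u$ on a dense open set.
\end{proof}

\begin{lemma}\label{L:harmonic}
Let $p$ be a real polynomial on a vector space with basis $(e_i)$, and
suppose that $D_{e_i}^2p=0$ for every $i$. If $p$ vanishes at some point
and is nonnegative near that point, then $p=0$.
\end{lemma}

\begin{proof}The polynomial $p$ is harmonic for the inner product in which $(e_i)$ is
orthonormal. Apply the minimum principle.
\end{proof}

Let $f$ be an isometry of an open ball $B\subset\Omega_C$ onto an open ball
$B'\subset\Omega_K$. We call $P:V\to W$ a \emph{representative} of $f$ if
$P$ is a nonzero homogeneous polynomial map whose coordinates have no
nonconstant common factor, and $P(x)$ lies on the line spanned by $f[x]$
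for every $x\in B$.

\begin{lemma}\label{L:polynomial}
The isometry $f$ has a representative. Every representative $P$ satisfies
\begin{equation}\label{E:affine}
D_e^2P=0\qquad\text{for every extreme } e\in C.
\end{equation}
If $P(B)\subset K^\circ$, then for $x\in B$ and extreme $e$ we have
\begin{equation}\label{E:ends}
D_eP(x)\in\partial K\setminus\{0\},\qquad
P(x_e)=P(x)-\lambda(x,e)D_eP(x)\in\partial K\setminus\{0\}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $x\in B$ and an extreme $e$. Take two points of $B$ on the chord
$[x_e+te]$. The straight segment joining their images lies in $B'$, and its
points are between these images. By Lemma~\ref{L:between} its preimage lies
in the original segment, and so equals it. Thus the part of the chord
inside $B$ is mapped isometrically into a chord. By \eqref{E:chord} the
ends $a',b'\in\partial K$ of the latter can be labelled and scaled so that
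\begin{equation}\label{E:line}
f[x_e+te]=[a'+tb']\qquad\text{whenever } x_e+te\in B.
\end{equation}

Choose a basis of $V$ consisting of extreme vectors, and a basis
$\mu_1,\dots,\mu_n$ of $W^*$ with $\mu_1>0$ on $K\setminus\{0\}$. By
\eqref{E:line}, Lemma~\ref{L:rational} applies to the functions
$(\mu_j/\mu_1)\circ f$ on every coordinate box in $B$. Overlapping boxes
give the same rational functions, and $B$ is connected. These rational
functions are invariant under scaling. Clearing denominators and cancelling
common factors, we get a homogeneous $P$ with $P(x)\in\R f[x]$ on a dense
subset of $B$. By continuity this holds on all of $B$.

Now let $P$ be any representative. By \eqref{E:line},
\begin{equation}\label{E:factor}
P(x_e+te)=c(t)(a'+tb'),
\end{equation}
where $c$ is a polynomial depending on $x$. Use linear coordinates $(w,t)$
on $V$ in which $e=(0,1)$. By Gauss's lemma the coordinates $P_i$ of $P$
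are coprime in $\R(w)[t]$. So $\sum_iR_iP_i=r(w)$ for some polynomials
$R_i(w,t)$ and a nonzero polynomial $r(w)$. On every line on which
$r\neq0$, the polynomial $c$ must be constant. Hence $D_e^2P$ vanishes on a
dense subset of $B$, which proves \eqref{E:affine}. It follows that the
left side of \eqref{E:factor} has degree at most one for every $x\in B$, so
$c$ is always constant. If $P(x)\in K^\circ$, this constant is positive,
and we obtain \eqref{E:ends}.
\end{proof}

Let $P$ and $Q$ be representatives of $f$ and $f^{-1}$, of degrees $k\geq1$
and $l\geq1$. We say that $f$ is \emph{regular} if $P(B)\subset K^\circ$
and $Q(B')\subset C^\circ$. This can be achieved by changing signs and
passing to a small ball around any point $x$ such that $P$ does not vanish
at $x$ and $Q$ does not vanish on $f[x]$. Such points are dense in $B$.

Suppose that $f$ is regular. As $Q(P(x))$ is proportional to $x$, we have
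\begin{equation}\label{E:delta}
Q(P(x))=\Delta(x)x\qquad(x\in V),
\end{equation}
where $\Delta$ is a homogeneous polynomial of degree $kl-1$ which is
positive on $B$. Differentiation gives
\begin{equation}\label{E:chain}
DQ(P(x))DP(x)v=\Delta(x)v+D_v\Delta(x)\,x.
\end{equation}
As a function of $v$, the right side multiplies $x$ by $kl\Delta(x)$, and
acts on $V/\R x$ as multiplication by $\Delta(x)$. Therefore $DP(x)$ and
$DQ(P(x))$ are invertible whenever $\Delta(x)\neq0$.

The next lemma is the geometric core of the argument.

\begin{lemma}\label{L:facet}
Let $f$ be regular. Suppose that for some $x\in B$ and some extreme
$e\in C$ the point $P(x_e)$ lies in the relative interior of a facet $G$ of
$K$. Then $Q$ is linear.
\end{lemma}

\begin{proof}
Scale $e$ so that $\lambda(x,e)=1$. Put $a=x-e$, $a'=P(a)$ and
$e'=D_eP(x)$, so that $P(a+te)=a'+te'$. Choose $\sigma'\in K^*$ with
$G=K\cap\ker\sigma'$. As $a'+e'\in K^\circ$, we have $\sigma'(e')>0$.

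We first show that $e'$ is extreme. Otherwise the smallest face containing
$e'$ has dimension at least two, and its span contains a nonzero
$w\in\ker\sigma'$. Then $e'+\eta w$ and $a'+\eta w$ belong to $K$ for all
small $|\eta|$. Write $z_t=a'+te'$, fix $\epsilon>0$ with
$z_{1+2\epsilon}\in B'$, and put $z=z_{1+\epsilon}+\eta w$. For small
$\eta>0$ we have $z\in B'$ and
\[
z_1\leq z\leq(1+\epsilon)z_1,\qquad
z\leq z_{1+2\epsilon}\leq\frac{1+2\epsilon}{1+\epsilon}\,z.
\]
So $z$ is between $z_1$ and $z_{1+2\epsilon}$. By Lemma~\ref{L:between} its
preimage lies on the chord $[a+te]$, and hence $w$ is in the span of $a'$
and $e'$. Since $\sigma'(w)=0$, the vector $w$ is a nonzero multiple of
$a'$. Then $e'\geq sa'$ for some $s>0$, which gives $e'\in K^\circ$,
contrary to \eqref{E:ends}.

We may now apply \eqref{E:ends} to $Q$ and $e'$. If $a''\in\ker\sigma'$ is
close to $a'$, then $a''\in G$, $a''+e'\in B'$ and $(a''+e')_{e'}=a''$.
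Hence $Q(a'')\in\partial C\setminus\{0\}$. This has two consequences.
First, $\Delta(a)a=Q(a')\neq0$, so $DQ(a')$ is invertible. Thus the
polynomial $\det DQ$ does not vanish identically on $\ker\sigma'$. Second,
choose a nonzero $\sigma\in C^*$ with $\sigma(Q(a'))=0$. The restriction of
$\sigma\circ Q$ to $\ker\sigma'$ is nonnegative near $a'$, and
$\ker\sigma'$ has a basis of extreme vectors of $K$. By \eqref{E:affine}
and Lemma~\ref{L:harmonic},
\begin{equation}\label{E:vanish}
\sigma\circ Q=0\quad\text{on }\ker\sigma'.
\end{equation}

Fix any $y\in B'$, and scale $\sigma',\sigma$ so that
$\sigma'(y)=\sigma(Q(y))=1$. We claim that
\begin{equation}\label{E:bottom}
D_bQ(y)\geq\sigma(D_bQ(y))\,Q(y)\qquad(b\in G).
\end{equation}
The convex function $M(\cdot/y)$ is differentiable almost everywhere, and
the exceptional set is invariant under translation by $\R y$. So this set
meets $\ker\sigma'$ in a null set. By continuity it is therefore enough to
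prove \eqref{E:bottom} when $b$ is in the relative interior of $G$, the
map $DQ(b)$ is invertible, and $M(\cdot/y)$ has a differential $\tau'$ at
$b$. Note that $\tau'(y)=1$ and $\tau'(b)=M(b/y)>0$.

Put $y_t=y+tb$ and choose $\epsilon>0$ with $y_\epsilon\in B'$. For $t>0$
the function $M(\cdot/y)$ has value $\tau'(y_t)$ and differential $\tau'$
at $y_t$, while $m(\cdot/y)=\sigma'$ near $y_t$. Thus $d(y,\cdot)$ and
$\log(\tau'/\sigma')$ agree to first order at $y_t$. Next choose
$\tau,\rho\in C^*$ with $\tau(Q(y))=\rho(Q(y))=1$ and
\[
\tau(Q(y_\epsilon))=M(Q(y_\epsilon)/Q(y)),\qquad
\rho(Q(y_\epsilon))=m(Q(y_\epsilon)/Q(y)).
\]
The function $u=\log((\tau\circ Q)/(\rho\circ Q))$ is $1$-Lipschitz on
$B'$, and $u(y)=0$, $u(y_\epsilon)=d(y,y_\epsilon)$. Consequently
$u\leq d(y,\cdot)$, with equality at $y_t$ for $0\leq t\leq\epsilon$. It
follows that $u$ and $\log(\tau'/\sigma')$ agree to first order at $y_t$
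for $0<t<\epsilon$. In other words, the homogeneous polynomial
\[
F=\tau'\cdot(\rho\circ Q)-\sigma'\cdot(\tau\circ Q)
\]
and its differential vanish at these points. They therefore vanish on the
plane spanned by $y$ and $b$, and in particular at $b$. As $\sigma'(b)=0$,
the equation $F(b)=0$ gives $\rho(Q(b))=0$, and then $DF(b)=0$ reads
\[
\tau'(b)\,\rho\circ DQ(b)=\tau(Q(b))\,\sigma'.
\]
By \eqref{E:vanish}, $\sigma\circ DQ(b)$ is a multiple of $\sigma'$ too.
Since $DQ(b)$ is invertible, $\rho$ and $\sigma$ are proportional, and by
our normalization they are equal. The equality $u(y_t)=d(Q(y),Q(y_t))$
forces $\rho(Q(y_t))=m(Q(y_t)/Q(y))$. Hence
$Q(y_t)\geq\sigma(Q(y_t))Q(y)$. Subtracting $Q(y)$, dividing by $t$ and
letting $t\downarrow0$, we get \eqref{E:bottom}.

If $b\in G$ is extreme, then $D_bQ(y)\in\partial C$ by \eqref{E:ends}, so
\eqref{E:bottom} implies $\sigma(D_bQ(y))=0$. These vectors $b$ span
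$\ker\sigma'$, and $y\in B'$ was arbitrary. Hence $\sigma\circ Q$ is
constant in the directions of $\ker\sigma'$, which means that it is a
nonzero multiple of $(\sigma')^l$. Finally, $D_{e'}^2Q=0$ and
$\sigma'(e')>0$ give $l=1$.
\end{proof}

Every boundary point lies in the relative interior of a facet of a suitable
linear section of the cone. This observation turns Lemma~\ref{L:facet} into
a formula for $\Delta$.

\begin{lemma}\label{L:strength}
Let $f$ be regular. For every $x\in B$ and every extreme $e\in C$,
\[
\Delta(x+te)=\Delta(x)\Bigl(1+\frac{t}{\lambda(x,e)}\Bigr)^{l-1}
\qquad(t\in\R).
\]
\end{lemma}

\begin{proof}
Again let $\lambda(x,e)=1$, and put $a=x-e$, $y=P(x)$, $a'=P(a)$ and
$b'=D_eP(x)$. Thus $y=a'+b'$ and
\begin{equation}\label{E:pull}
Q(a'+sb')=\Delta(a+se)(a+se)\qquad(s\in\R).
\end{equation}
Let $G$ be the smallest face of $K$ containing $a'$, and let $E'$ be its
span. Then $y\notin E'$. Put
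\[
L'=E'\oplus\R y,\qquad L=DQ(y)L'.
\]
These subspaces have the same dimension, and $x\in L$ because
$DQ(y)y=l\Delta(x)x$.

We assert that $Q(L')\subset L$. Take $c\in G$ with $y+c\in B'$ and put
$v=Q(y+c)-x$. For $0\leq s\leq1$ the point $x+sv$ is in $B$ and is between
$x$ and $Q(y+c)$. So $P(x+sv)$ is between $y$ and $y+c$, and by
Lemma~\ref{L:between} it belongs to $L'$. Hence $DP(x)v\in L'$, and
\eqref{E:chain} yields $v\in L$. Thus $Q(y+c)\in L$. The positive multiples
of such points $y+c$ form a set with interior in $L'$, so the assertion
follows. By \eqref{E:pull} we then have $a,e\in L$.

The Hilbert metrics of the cones $C\cap L\subset L$ and
$K\cap L'\subset L'$ are the restrictions of the given ones, and $f^{-1}$
maps $B'\cap L'$ isometrically into $B\cap L$. By invariance of domain, $f$
restricts to an isometry $f_1$ of a ball around $x$ in $\Omega_{C\cap L}$
onto a ball around $y$ in $\Omega_{K\cap L'}$. In particular
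$P(L)\subset L'$. Cancelling common factors we write
\[
P|_L=gP_1,\qquad Q|_{L'}=hQ_1,
\]
where $g,h$ are homogeneous polynomials and $P_1,Q_1$ are representatives
of $f_1,f_1^{-1}$. Since $P(x)$ and $Q(y)$ are nonzero, we may assume that
$g(x)>0$, $h(y)>0$ and, shrinking the balls, that $f_1$ is regular.

The vector $e$ is extreme in $C\cap L$. Both $P(a+se)$ and $P_1(a+se)$ are
affine in $s$ with linearly independent coefficients. So $g(a+se)$ is
constant, and $P_1(a)$ is a positive multiple of $a'$. Now $G$ is a facet
of $K\cap L'$ which contains $a'$ in its relative interior.
Lemma~\ref{L:facet}, applied to $f_1$, shows that $Q_1$ is linear. It is
injective by \eqref{E:chain} for $f_1$, and $h$ has degree $l-1$.

Let $c\in G$ be extreme and $z\in L'$. By \eqref{E:affine}, the polynomial
\[
Q(z+tc)=h(z+tc)(Q_1z+tQ_1c)
\]
has degree at most one in $t$. So $h(z+tc)$ does not depend on $t$. Hence
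$h$ is constant in the directions of $E'$, and
\[
h(a'+sb')=h(sy+(1-s)a')=s^{l-1}h(y).
\]
Substituting this in \eqref{E:pull} we obtain
\[
\Delta(a+se)(a+se)=s^{l-1}h(y)(Q_1a'+sQ_1b').
\]
Since $a\neq0$, the polynomial $\Delta(a+se)$ is divisible by $s^{l-1}$.
Since $e\neq0$, its degree is at most $l-1$. Therefore
$\Delta(a+se)=s^{l-1}\Delta(x)$, and we put $s=1+t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:local}]
We first consider a regular isometry $f:B\to B'$, and show that $P$ maps
$C^\circ$ into $K^\circ$ and induces a surjective isometry of one of the
two stated forms.

If $l=1$, then $Q$ is invertible and $P=\Delta Q^{-1}$, so $k=1$.
Similarly, $k=1$ implies $l=1$. In this case \eqref{E:ends} gives
$P(C)\subset K$ and $Q(K)\subset C$. As $QP$ is a positive multiple of the
identity, $P(C)=K$, and we have the first form.

Assume from now on that $k,l\geq2$. Let $O$ be the connected component of
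$\{x\in C^\circ:\Delta(x)>0\}$ which contains $B$. On $O$ we define the
real analytic maps
\[
N=\Delta^{1/(l-1)},\qquad \Phi=P/N,\qquad A_x=-D\Phi(x).
\]
Explicitly,
\begin{equation}\label{E:A}
N(x)A_xv=D_v(\log N)(x)\,P(x)-D_vP(x).
\end{equation}
The map $\Phi$ is homogeneous of degree $-\theta$, where
\[
\theta=\frac{kl-1}{l-1}-k=\frac{k-1}{l-1},
\]
so that $A_xx=\theta\Phi(x)$.

Let $x\in B$. For extreme $e$, Lemma~\ref{L:strength} says that
$D_e(\log N)(x)=1/\lambda(x,e)$. So by \eqref{E:A} and \eqref{E:ends},
\[
A_xe=\frac{P(x_e)}{\lambda(x,e)N(x)}\in K.
\]
Thus $A_x(C)\subset K$. Together with $A_xx=\theta\Phi(x)$ this gives
\begin{equation}\label{E:gauges}
M(A_xv/\Phi(x))\leq\theta M(v/x),\qquad
m(A_xv/\Phi(x))\geq\theta m(v/x)
\end{equation}
for all $v\in V$. On the other hand $\Phi$ induces $f$, so
$\|A_xv\|_{\Phi(x)}=\|v\|_x$ by \eqref{E:finsler}. Hence $\theta\geq1$,
that is, $k\geq l$. The same argument for $f^{-1}$ gives $l\geq k$. So
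$\theta=1$, and both inequalities in \eqref{E:gauges} are equalities. In
particular $A_xv\in K$ if and only if $v\in C$. We conclude that $A_x$ is a
linear bijection with $A_x(C)=K$ for every $x\in B$.

We next extend this conclusion to $O$. By \eqref{E:A} and Euler's identity,
\[
N(x)A_xv=DP(x)\Bigl(\frac1k D_v(\log N)(x)\,x-v\Bigr).
\]
As $N$ is homogeneous of degree $k+1$, the linear map in parentheses sends
$x$ to $x/k$, and it is minus the identity on $V/\R x$. So $A_x$ is
invertible for all $x\in O$. The group $\Aut(C)$ of linear automorphisms of
$C$ is closed in $GL(V)$; let $\mathfrak g$ be its Lie algebra. Fix
$x_0\in B$. On $B$ the map $R(x)=A_{x_0}^{-1}A_x$ takes values in
$\Aut(C)$, so
\[
R(x)^{-1}D_vR(x)\in\mathfrak g\qquad(v\in V).
\]
This is a linear condition on an analytic function, so it holds on all of
$O$. Integrating along paths from $x_0$ we get $R(x)\in\Aut(C)$. Therefore
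\begin{equation}\label{E:order}
A_x(C)=K,\qquad\Phi(x)=A_xx\in K^\circ\qquad(x\in O).
\end{equation}

We show that $O=C^\circ$. Let $e$ be extreme. By \eqref{E:ends} there is a
nonzero $\rho\in K^*$ with $\rho(D_eP(x_0))=0$. The polynomial
$\rho\circ D_eP$ is nonnegative on $B$, so it vanishes identically by
\eqref{E:affine} and Lemma~\ref{L:harmonic}. Applying $\rho$ to \eqref{E:A}
and using \eqref{E:order}, we find
\[
0\leq D_e(\log N)(x)=\frac{\rho(A_xe)}{\rho(A_xx)}\leq M(e/x)
\qquad(x\in O).
\]
The extreme vectors span $V$. Hence the differential of $\log\Delta$ is
bounded on the intersection of $O$ with any compact subset of $C^\circ$. If
$O\neq C^\circ$, some segment in $C^\circ$ starting at $x_0$ would have a
first point outside $O$. The polynomial $\Delta$ would vanish there,
contradicting this bound.

So $\Phi$ maps $C^\circ$ into $K^\circ$ and is homogeneous of degree $-1$.
Integrating \eqref{E:order} along segments shows that it reverses the
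order. In the same way $f^{-1}$ gives a map $\Psi:K^\circ\to C^\circ$ with
the same properties. On $B$ we have $\Psi(\Phi(x))=\gamma(x)x$ for a
positive analytic function $\gamma$. The differential
\[
v\longmapsto\gamma(x)v+D_v\gamma(x)\,x
\]
is an automorphism of $C$, so it preserves $\partial C$. This forces
$D_v\gamma(x)=0$ for $v\in\partial C$, and so $\gamma$ is constant. By
analyticity $\Psi\circ\Phi$ is a positive multiple of the identity on
$C^\circ$, and likewise $\Phi\circ\Psi$ on $K^\circ$. Hence $\Phi$ is a
bijection which reverses the order in both directions. By homogeneity,
\[
M(\Phi(x)/\Phi(y))=M(y/x)\qquad(x,y\in C^\circ).
\]
Applying (A) to $A_{x_0}^{-1}\Phi$ we see that $C$ is symmetric. By (B) the
map $x\mapsto\Phi(x^{-1})$ is the restriction of a linear bijection $T$.
Thus $P(x)=N(x)Tx^{-1}$ on $C^\circ$, and we have the second form.

Now let $f:U\to\Omega_K$ be as in the theorem. By invariance of domain,
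each point of $U$ is the centre of a ball $B$ which $f$ maps isometrically
onto a ball. Take a representative $P$ of $f|_B$. On a smaller ball, not
necessarily concentric, $f$ is regular after a change of signs. So $P$ has
no zero in $C^\circ$ and induces a surjective isometry of one of the two
forms. By the definition of a representative, this isometry agrees with $f$
on the whole of $B$. Maps of the two forms are real analytic, so two of
them which agree on a nonempty open set are equal. As $U$ is connected, one
such map extends $f$. Finally, by what we have proved, every isometry of
$\Omega_C$ onto $\Omega_K$ has one of these forms. This gives the
uniqueness.
\end{proof}

\begin{remark}
For the cone of positive semidefinite $r\times r$ matrices, $r\geq3$, and
for the inversion, both $P$ and $Q$ are the adjugate, $k=l=r-1$, and
$\Delta=\det^{r-2}$. Lemma~\ref{L:strength} then reduces to the identity
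\[
\det(x+t\xi\xi^*)=(1+t\langle x^{-1}\xi,\xi\rangle)\det x
\]
together with the formula
$\lambda(x,\xi\xi^*)=\langle x^{-1}\xi,\xi\rangle^{-1}$ of \cite{BG}. So
the lemma recovers the determinant from the metric before any Jordan
structure is known to exist. That the negative differential of a globally
defined map as in (A) is an order isomorphism was shown in \cite{RT}. In
our proof this property comes first, and it is what makes the continuation
possible. The classification of global isometries in \cite{Walsh} was not
used; it is the case $U=\Omega_C$.
\end{remark}

The second theorem follows by the usual developing map argument (see
\cite[Section 3.4]{Thurston}).

\begin{proof}[Proof of Theorem~\ref{T:forms}]
By a chart we mean an isometry of an open subset of $Z$ onto an open subset
of a Hilbert geometry. The target geometries of two overlapping charts have
the same dimension by invariance of domain, and they are projectively
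equivalent by Theorem~\ref{T:local}. Since $Z$ is connected, all charts may
be taken with values in a single geometry $\Omega$. Again by
Theorem~\ref{T:local}, the changes of charts are locally restrictions of
isometries of $\Omega$, and such an isometry is determined by its
restriction to any nonempty open set.

Give the universal cover $\widetilde Z$ the lifted length metric, which is
complete. By the preceding paragraph, continuation of a chart along paths
defines a local isometry $\delta:\widetilde Z\to\Omega$ which is a local
homeomorphism. Fix $z_0\in\widetilde Z$. Every straight segment starting at
$\delta(z_0)$ has a unique lift starting at $z_0$. Indeed, a lift over a
half-open initial part of the segment has finite length, so it has a limit
and can be continued. Let $s(y)$ be the endpoint of the lift of the segment
ending at $y$. Covering this lift by finitely many open sets on which
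$\delta$ is a homeomorphism, we see that $s$ is continuous. Thus $s$ is a
continuous section of $\delta$, and its image is both open and closed.
Hence $\delta$ is bijective. A bijective local isometry between length
spaces is an isometry.

So the deck group becomes a group $\Gamma$ of isometries of $\Omega$ acting
freely and properly discontinuously, and $Z$ is isometric to
$\Omega/\Gamma$. By (A) and (B), the composition of two isometries of the
second form in Theorem~\ref{T:local} is projective. This proves the last
assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:effects}]
The domain $\Eo$ is the Hilbert geometry of the cone
\[
C=\{(t,X): 0\leq X\leq tI\},
\]
whose base $t=1$ is $\E$. A linear automorphism of $C$ induces a bijection
of $\E$ which preserves, in both directions, the relation that one effect
is a convex combination of two others. By \cite[Theorem 3]{Molnar}, every
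such bijection has the form $E\mapsto SES^*$ or $E\mapsto S(I-E)S^*$ with
$S$ unitary or antiunitary. All these maps fix $I/2$, so $\Aut(C)$ is not
transitive on $C^\circ$. Symmetric cones are homogeneous \cite{FK}, so $C$
is not symmetric. By Theorem~\ref{T:local}, $f$ is induced by a linear
automorphism of $C$, and hence has the asserted form.
\end{proof}

\begin{remark}
Finite dimensionality is essential to our method. An infinite dimensional
cone may have no extreme rays, and in a Jordan algebra of infinite rank the
inversion has no polynomial representative. Hilbert's metric is defined on
the cone of any order unit space, and it would be interesting to know
whether isometries between connected open sets extend in that generality.
We do not settle this question here.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BG} P. Busch and S. P. Gudder, \emph{Effects as functions on
projective Hilbert space}, Lett. Math. Phys. \textbf{47} (1999), 329--337.

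\bibitem{FK} J. Faraut and A. Kor\'anyi, \emph{Analysis on Symmetric
Cones}, Oxford University Press, 1994.

\bibitem{FoKa} T. Foertsch and A. Karlsson, \emph{Hilbert metrics and
Minkowski norms}, J. Geom. \textbf{83} (2005), 22--31.

\bibitem{dlH} P. de la Harpe, \emph{On Hilbert's metric for simplices},
Geometric Group Theory, Vol. 1 (Sussex, 1991), London Math. Soc. Lecture
Note Ser. 181, Cambridge University Press, 1993, pp. 97--119.

\bibitem{Hatori} O. Hatori, \emph{Local-to-global isometries on bounded
symmetric domains and JB-cones via generalized gyrovector spaces},
arXiv:2609.13620.

\bibitem{KaNi} J. Karwowski and F. Nielsen, \emph{Hilbert geometry of the
symmetric positive-definite bicone: application to the geometry of the
extended Gaussian family}, arXiv:2508.14369.

\bibitem{KoNo} S. Kobayashi and K. Nomizu, \emph{Foundations of
Differential Geometry}, Vol. I, Interscience, 1963.

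\bibitem{LN} B. Lemmens and R. Nussbaum, \emph{Nonlinear Perron--Frobenius
Theory}, Cambridge University Press, 2012.

\bibitem{LW} B. Lemmens and C. Walsh, \emph{Isometries of polyhedral
Hilbert geometries}, J. Topol. Anal. \textbf{3} (2011), 213--241.

\bibitem{Man} P. Mankiewicz, \emph{On extension of isometries in normed
linear spaces}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys.
\textbf{20} (1972), 367--371.

\bibitem{MT} V. S. Matveev and M. Troyanov, \emph{Isometries of two
dimensional Hilbert geometries}, Enseign. Math. \textbf{61} (2015),
453--460.

\bibitem{Molnar} L. Moln\'ar, \emph{Characterizations of the automorphisms
of Hilbert space effect algebras}, Comm. Math. Phys. \textbf{223} (2001),
437--450.

\bibitem{NS} W. Noll and J. J. Sch\"affer, \emph{Orders, gauge, and
distance in faceless linear cones; with examples relevant to continuum
mechanics and relativity}, Arch. Rational Mech. Anal. \textbf{66} (1977),
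345--377.

\bibitem{RT} M. Roelands and S. Tiersma, \emph{An order-theoretic
characterization of JB-algebras}, arXiv:2507.09526.

\bibitem{Speer} T. Speer, \emph{Isometries of the Hilbert metric}, thesis,
arXiv:1411.1826.

\bibitem{Thurston} W. P. Thurston, \emph{Three-Dimensional Geometry and
Topology}, Vol. 1, Princeton University Press, 1997.

\bibitem{Walsh} C. Walsh, \emph{Gauge-reversing maps on cones, and Hilbert
and Thompson isometries}, Geom. Topol. \textbf{22} (2018), 55--104.

\end{thebibliography}

\end{document}
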